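\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{Self-existing objects in wormhole space-times:\\ Equilibrium, symmetry and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Romero and Torres argued that self-consistency and thermodynamics together remove self-existing objects from wormhole space-times. Their calculation concerns a fluid at rest in a static, spherically symmetric metric, and neither it nor later entropy arguments exclude a loop in equilibrium. We show that a space-time admits a viscous, heat-conducting body that closes its history without exporting entropy if and only if some closed time-like curve is an orbit of a local Killing field. We then prove, assuming no symmetry, that no such body can wind through a wormhole in an analytic, time-like geodesically complete space-time. For a single wormhole, the absence of singularities can replace completeness. These bodies are also excluded from spherical or analytic static throats, and from an open dense set of smooth metrics. The appeal to thermodynamics is indispensable: every time machine confined to a compact region carries a self-existing distribution of matter that is conserved and obeys the dominant energy condition.
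\end{abstract}

\section{Introduction}

General relativity admits space-times with closed time-like curves (CTCs). The best known are the rotating universe of G\"odel (1949) and the wormhole time machines of Morris et al.\ (1988). The usual answer to the paradoxes they suggest is the Principle of Self-Consistency (PSC), which admits a local solution of the laws of physics only if it is part of a global one (Friedman et al.\ 1990). The principle forbids changing the past. It does not obviously forbid a book whose history is a closed loop, and which was therefore never printed. Such a system, confined to a bounded region of space-time and with no first or last moment, is called a self-existing object.

Romero and Torres (2001) proposed that these objects disappear once the PSC is applied to thermodynamics, because a real body ages and cannot return to its initial state. We shall examine how far this is true by asking two questions:
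\begin{enumerate}
\item In which space-times can a dissipative body close its history without help from its surroundings?
\item Can self-existing objects be excluded without thermodynamics, by conservation laws and positivity of energy alone?
\end{enumerate}
Theorem 1 answers the first question with a geometric criterion. Theorems 2--4 show that the criterion fails for loops through wormholes in large classes of space-times, and fails altogether in generic ones. The principal result is Theorem 3, which allows any number of wormholes, of any shape and in any state of motion. The answer to the second question is yes for a wormhole with a redshift between its mouths (Theorem 5), and no for every time machine of bounded extent (Theorem 6).

Space-times $(M,g)$ are smooth, connected, four-dimensional and time-oriented, with signature $(-,+,+,+)$. The universal cover is $\tM$. No field equation is imposed on $g$.

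\section{Against self-existing objects: entropy and its loopholes}

Romero and Torres computed the entropy production of a relativistic fluid at rest in a static, spherically symmetric wormhole. They found it to be proportional to the conductivity and to the squared gradient of $\mu/T$, where $\mu$ is the chemical potential and $T$ the temperature. Two things are missing from this as a proof of impossibility. A fluid at rest does not go through the throat. Moreover, the production vanishes when $\mu/T$ is uniform, so that an object in equilibrium is not excluded.

The second loophole persists in the later work known to us. Rovelli (2019) observed that entropy which never decreases around a loop must be constant, so that only reversible processes occur on it (see also Nikoli\'c 2006). Gavassino (2025) showed that an isolated quantum system recurs after one turn, assuming that it follows a periodic orbit of a Killing field. Landry and Li (2026) studied diffusion in the G\"odel universe and found that, when the world lines of the medium are closed, equilibrium is the only surviving state. None of these arguments decides whether a loop in equilibrium can exist in a given space-time.

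There is also the case of open systems. Lossev and Novikov (1992) pointed out that an object might regenerate itself at the expense of external bodies. We shall not try to exclude this. Our results imply that, in the space-times considered, such an object is obliged to deliver a strictly positive amount of entropy to its surroundings.

\section{Self-consistency for dissipative matter}

By a {\it self-existing body} we mean a compact, connected, four-dimensional submanifold $W\subset M$ with smooth boundary, carrying the following smooth fields:
\begin{itemize}
\item a unit future-directed velocity $u^a$, tangent to $\partial W$;
\item a temperature $T>0$;
\item an entropy current $s^a$, with production ${\cal P}=\nabla_as^a\geq0$.
\end{itemize}
The individual world lines need not be closed. The body is {\it autonomous} if the net outward flux of $s^a$ through $\partial W$ is not positive. Any thermally insulated body is autonomous, whatever mechanical forces act on its surface.

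Write $\Delta_{ab}=g_{ab}+u_au_b$ and $D_a=\Delta_a{}^b\nabla_b$. Let a dot denote $u^a\nabla_a$, and let $\sigma_{ab}$ and $\theta$ be the shear and the expansion. We call the matter {\it dissipative} if, on every open set where ${\cal P}=0$,
\begin{equation}\label{D}
\sigma_{ab}=0,\qquad \theta=0,\qquad \dot u_a+D_a\ln T=0,\qquad \dot T=0 .
\end{equation}

The fluid of Landau and Lifshitz (1987), used by Romero and Torres, is dissipative when its viscosities $\eta,\zeta$ and its conductivity $\kappa$ are positive. Let $n>0$ be the particle density, $\rho$ the energy density, $p$ the pressure and $w=\rho+p>0$. Then
\begin{equation}
{\cal P}=\frac{2\eta}{T}\,\sigma_{ab}\sigma^{ab}+\frac{\zeta}{T}\,\theta^2+\kappa\Big(\frac{nT}{w}\Big)^2D_a\Big(\frac\mu T\Big)D^a\Big(\frac\mu T\Big).
\end{equation}
If this vanishes on an open set, so do $\sigma_{ab}$, $\theta$, $D_a(\mu/T)$ and all the dissipative fluxes. The conservation laws reduce to $\dot n=\dot\rho=0$ and $w\dot u_a=-D_ap$. The first two give $\dot T=0$, since $T$ is a function of $\rho$ and $n$. The last, with the Gibbs--Duhem relation
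\begin{equation}\label{GD}
dp=\frac wT\,dT+nT\,d\Big(\frac\mu T\Big),
\end{equation}
gives $\dot u_a=-D_a\ln T$.

Other standard models also qualify. In the theory of Eckart (1940) the heat flux is $-\kappa T(\dot u_a+D_a\ln T)$, so the third condition in (\ref{D}) follows directly from ${\cal P}=0$. It survives external body forces orthogonal to $u^a$, which means that the body may be steered. The same holds for a solid with this heat law whose viscous dissipation is positive definite in the rate of strain: the strain and the entropy per particle are then constant along the flow, and so is $T$. In the second-order theory of Israel (1976), ${\cal P}$ is a positive definite form in the dissipative fluxes. Where they vanish on an open set, the relaxation equations reduce to the first-order conditions just discussed.

Romero and Torres invoked only the conductivity, but for moving matter that is not enough to give (\ref{D}). Take the metric $-d\tau^2+e^{2f}dx^2+e^{-2f}dy^2+dz^2$, with $f(\tau)$ non-constant and $\tau$ periodic. A comoving fluid with constant $T$ and $\mu$ undergoes shear, yet produces no entropy if $\eta=0$.

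It is classical that equilibrium requires $\beta^a=u^a/T$ to be a Killing field (see Israel 1976). Indeed,
\begin{equation}\label{K}
T\,\nabla_{(a}\beta_{b)}=\sigma_{ab}+\frac\theta3\Delta_{ab}-u_{(a}\big(\dot u_{b)}+D_{b)}\ln T\big)+\frac{\dot T}{T}\,u_au_b ,
\end{equation}
which vanishes by (\ref{D}). Compactness turns this into a stronger statement. The passage to a torus in the next lemma is the one used by S\'anchez (2006) for compact stationary space-times.

\begin{lemma}\label{torus}
In an autonomous dissipative self-existing body, $\beta^a$ is a Killing field. Its flow on the interior $W^\circ$ is contained in a torus $G$ of isometries of $(W^\circ,g)$. Through every point of $W^\circ$ passes a CTC which is the orbit of a circle subgroup of $G$.
\end{lemma}

\begin{proof}
By Gauss's theorem, $\int_W{\cal P}\,dV$ equals the outward entropy flux, which is not positive. Hence ${\cal P}=0$, and $\beta^a$ is Killing by (\ref{D}) and (\ref{K}).

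The flow of $\beta^a$ is complete, since $W$ is compact and $\beta^a$ is tangent to its boundary. It preserves the Riemannian metric $g^+_{ab}=g_{ab}+2u_au_b$, and hence the $g^+$-distance to $\partial W$. Orbits of interior points thus have compact closure in $W^\circ$. The isometry group of a connected Riemannian manifold is a Lie group acting properly (Kobayashi and Nomizu 1963). The closure $G$ of the flow in the isometry group of $(W^\circ,g^+)$ is therefore compact, connected and abelian, that is, a torus. It preserves $g^+$ and $\beta^a$, and so preserves $g$.

Generators of circle subgroups are dense in the Lie algebra of $G$. One sufficiently close to $\beta^a$ is time-like at a given point. Its norm is constant along its own orbit, which is therefore a CTC.
\end{proof}

\begin{theorem}\label{crit}
A space-time admits an autonomous dissipative self-existing body if and only if one of its CTCs is an orbit of a Killing field defined in a neighbourhood of that curve.
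\end{theorem}

\begin{proof}
Necessity is Lemma \ref{torus}. Conversely, let $\xi^a$ be such a field, taken future-directed, and put $u^a=\xi^a/|\xi|$ near the curve. The flow preserves $g^+$ and the curve, so a thin closed $g^+$-tube $W$ around the curve is invariant. Fill it with a Landau--Lifshitz fluid with $T=T_0/|\xi|$ and constant $\mu/T$, choosing the constants and the width so that the states lie in the range of the equation of state. All dissipative fluxes vanish, and $\theta=\dot n=\dot\rho=0$. Since $\dot u_a=D_a\ln|\xi|$, Euler's equation follows from (\ref{GD}). This is an exact solution, held by an insulating wall.
\end{proof}

The periodic symmetry assumed by Gavassino (2025) is thus forced on any autonomous body to which the local Second Law applies. What remains is to find out whether a wormhole can have this symmetry.

\section{Causal loops: Dissipative bodies}

\subsection{Can a throat be crossed without ageing?}

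We begin with static throats, making no assumption about the rest of the space-time. Consider a region $U=I\times(-\ell,\ell)\times S^2$, with $I$ an open interval, on which
\begin{equation}\label{static}
ds^2=-N^2dt^2+h ,
\end{equation}
where $N>0$ and the spatial metric $h$ do not depend on $t\in I$. Let $l$ be the second coordinate, $S$ the sphere $l=0$, and ${\cal T}=I\times S$ its history. We distinguish two cases.
\begin{itemize}
\item The throat is {\it spherical} if $N=N(l)$ and $h=dl^2+r(l)^2d\Omega^2$, with $r(l)>r(0)$ for small $l\neq0$. This is the geometry considered by Romero and Torres, written in terms of proper distance.
\item The throat is {\it analytic} if $N$ and $h$ are real-analytic and every other sphere $C^1$-close to $S$ has larger $h$-area. No spatial symmetry is required. The description of a throat by minimal area follows Hochberg and Visser (1997).
\end{itemize}

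We use the extension theorem of Nomizu (1960), which holds in any signature (Beig et al.\ 2005, Appendix B): {\it on a simply connected analytic pseudo-Riemannian manifold, a Killing field given on a connected open subset extends uniquely to the whole manifold.}

\begin{theorem}\label{throat}
At a spherical or analytic static throat, every Killing field defined near a point of ${\cal T}$ is tangent to ${\cal T}$. Consequently, dissipative matter cannot cross the throat without producing entropy, and no autonomous dissipative self-existing body crosses it.
\end{theorem}

\begin{proof}
Suppose first that the throat is spherical. The function $k(l)=(1-r'^2)/r^2$ is an eigenvalue of the curvature operator on bivectors, and the characteristic polynomial of this operator is constant along Killing orbits. An orbit transverse to ${\cal T}$ covers an interval of values of $l$ around $0$. On that interval the continuous function $k$ takes finitely many values, so it is constant. As $r'(0)=0$, this gives
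\[
r'^2=1-\frac{r^2}{r(0)^2},
\]
whose right side is negative for small $l\neq0$. There is thus no transverse orbit.

Suppose now that the throat is analytic. Since $U$ is simply connected, the Killing field extends to $U$. Let $\phi_s$ be its local flow, fix $t_0\in I$, and put $S_s=\phi_s(\{t_0\}\times S)$ for small $s$. The static slices are totally geodesic and $S$ is minimal, so $S_0$ has zero mean curvature vector. Every $S_s$ is then a space-like sphere with zero mean curvature vector and with the same area as $S$.

On such a surface the tangential part of any Killing field is divergence-free. For the field $\partial_t$, whose associated one-form is $-N^2dt$, this reads
\[
{\rm div}_{S_s}\big(N^2\,{\rm grad}_{S_s}t\big)=0 .
\]
Multiplying by $t$ and integrating shows that $t$ is constant on $S_s$. So $S_s$ lies in a static slice, where it is a sphere close to $S$ with the same $h$-area. It must coincide with $S$, and hence $S_s\subset{\cal T}$.

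Finally, in a region where dissipative matter produces no entropy, $u^a/T$ is Killing. It is then tangent to ${\cal T}$, and its integral curves do not pass from one side to the other.
\end{proof}

\subsection{Wormholes with no assumed symmetry}

We now drop staticity and the existence of a distinguished throat, and keep only the topology. We say that $M$ has {\it wormhole topology with $m$ handles} if it is homotopy equivalent to a bouquet of $m\geq1$ circles and at least one two-sphere. The basic example is $\R\times\Sigma$, where $\Sigma$ is the connected sum of $\R^3$ with $m$ copies of $S^1\times S^2$. Here each handle contributes one circle and one sphere. Further asymptotic regions only add spheres. The slices $\Sigma$ need not be space-like.

We call $(M,g)$ {\it non-singular} if every time-like geodesic $c:[0,b)\to M$ with $b<\infty$, future or past directed, has an accumulation point as its parameter tends to $b$. This is weaker than time-like completeness. It allows incomplete geodesics that spiral towards a chronology horizon inside a compact region, as they do in Misner space.

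\begin{theorem}\label{main}
Let $(M,g)$ be analytic, with wormhole topology with $m$ handles. Assume that it is time-like geodesically complete, or that $m=1$ and it is non-singular. Then no autonomous dissipative self-existing body winds through the wormholes: each of its interior world lines lifts to a curve contained in a compact subset of $\tM$, and is contractible if it is closed.

If $\tM$ has no CTCs, so that all chronology violation is due to the wormholes, then $(M,g)$ admits no autonomous dissipative self-existing body.
\end{theorem}

The idea is that the symmetry of the body spreads to the whole universal cover. One period of it would slide each copy of the exterior universe continuously onto another, and the spheres surrounding the mouths prevent this. We first need to know that the extended symmetry has a global flow. For geodesically complete manifolds this is standard (O'Neill 1983, Chapter 9); we need the following refinement.

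\begin{lemma}\label{complete}
Every Killing field on a non-singular space-time is complete.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the local flow. Choose $\varepsilon>0$ such that the open set $A$ of points whose orbit exists for $|t|\leq\varepsilon$ is not empty. It suffices to show that $A$ is the whole manifold. Any two points are joined by a finite chain of time-like geodesic segments, of either time orientation. So it is enough to show that such a segment cannot leave $A$.

Suppose that $c:[0,1]\to M$ is a time-like geodesic with $c([0,1))\subset A$ and $q=c(1)\notin A$. Reversing the field if necessary, the forward orbit of $q$ exists exactly on $[0,t_0)$, with $t_0\leq\varepsilon$. The curve $\phi_{t_0}\circ c$, defined on $[0,1)$, is a time-like geodesic. By hypothesis there are $s_j\to1$ such that $\phi_{t_0}(c(s_j))$ converges to a point $x$.

Choose $\delta\in(0,t_0)$ such that the flow exists near $x$ for $|t|\leq\delta$. Then
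\[
\phi_{t_0-\delta}(q)=\lim_j\phi_{t_0-\delta}(c(s_j))=\lim_j\phi_{-\delta}\big(\phi_{t_0}(c(s_j))\big)=\phi_{-\delta}(x).
\]
The orbit of $q$ therefore continues through $x$ beyond $t_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be the body, $G$ the torus of Lemma \ref{torus}, and $q\in W^\circ$. Let $X$ generate a circle subgroup of $G$, with period $1$. We claim that the loop traced by $q$ under $X$ is contractible in $M$.

{\it Step 1: extension.} Choose a lift $\tilde q\in\tM$, and let $V$ be the component containing $\tilde q$ of the preimage of $W^\circ$. The field $X$ lifts to a complete Killing field on $V$. Its time-one map covers the identity, so it is the restriction to $V$ of a deck transformation $\gamma$. This $\gamma$ represents the class of the loop.

By Nomizu's theorem the lifted field extends to a Killing field $\widetilde X$ on $\tM$. The Killing fields $\gamma_*\widetilde X$ and $\widetilde X$ agree on $V$, and hence everywhere.

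{\it Step 2: completeness.} Suppose that $\gamma\neq1$. If $M$ is time-like complete, so is $\tM$, and Lemma \ref{complete} shows that $\widetilde X$ is complete.

In the other case $\pi_1(M)=\mathbb Z$, so $M'=\tM/\langle\gamma\rangle$ is a finite cover of $M$. Compact subsets of $M$ have compact preimages in $M'$, which is therefore non-singular. The field $\widetilde X$ descends to $M'$, where it is complete by Lemma \ref{complete}. Again $\widetilde X$ is complete.

{\it Step 3: topology.} The flow $\tilde\phi_t$ of $\widetilde X$ now consists of isometries of $\tM$. The isometries $\tilde\phi_1$ and $\gamma$ agree on the open set $V$, so they are equal. Thus $\gamma$ is homotopic to the identity and acts trivially on $H_2(\tM;\mathbb Z)$. (This step is the mechanism studied by Gottlieb 1965.)

On the other hand, $\tM$ is equivariantly homotopy equivalent to the universal cover of the bouquet, which is a tree with two-spheres attached at every vertex. These spheres form a basis of $H_2(\tM;\mathbb Z)$, and the deck group permutes them freely. No $\gamma\neq1$ acts trivially. This contradiction proves the claim.

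{\it Step 4: conclusion.} Circle subgroups generate $\pi_1(G)$. The orbit map $G\to M$ through $q$ is therefore trivial on fundamental groups, and lifts to $\tM$. The image of the lift is compact and contains the lifted world line of $q$. If that world line is closed, it is the orbit of a closed loop in $G$ or has a power which is, and it is contractible because $\pi_1(M)$ is free and so has no torsion.

Finally, the CTC through $q$ given by Lemma \ref{torus} is contractible, so it lifts to a CTC in $\tM$. If $\tM$ has none, the body cannot exist.
\end{proof}

\subsection{Can the hypotheses be dropped?}

Consider on $\R\times\Sigma$ the metrics
\begin{equation}\label{ex}
ds^2=-(dt+\alpha)^2+h ,
\end{equation}
where $h$ is a Riemannian metric and $\alpha$ a closed one-form on $\Sigma$. The universal cover is a static product, so it has no CTCs, and it is geodesically complete if $h$ is. There are CTCs in $M$ as soon as $|\oint\alpha|$ exceeds the length of some loop. With $\Sigma=\R^3\#(S^1\times S^2)$, $h$ complete, and $h$ and $\alpha$ analytic, we obtain time machines to which Theorem \ref{main} applies.

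Suppose instead that on some region $h=dz^2+h_2$ and $\alpha=2\,dz$, where $z$ is periodic and $h_2$ is a fixed two-metric. Then $\partial_z$ is a Killing field of squared norm $-3$ with closed orbits, and Theorem \ref{crit} provides an autonomous body. This gives three counterexamples.
\begin{itemize}
\item[(a)] Take $\Sigma=\R^3\#(S^1\times S^2)$ with a smooth complete $h$, and let the region be a solid torus through the handle. Only analyticity fails.
\item[(b)] Take $\Sigma=S^1\times S^2$ with the product metric. Only the topological hypothesis fails.
\item[(c)] Take $\Sigma$ to be flat $S^1\times\R^2$ with a point removed. Only non-singularity fails.
\end{itemize}
In particular, (a) shows that the exclusion of self-existing objects cannot hold for all smooth wormhole space-times.

\subsection{Generic space-times}

Example (a) is exceptional. Beig et al.\ (2005) used the invariants $\Box^jR$, with $R$ the scalar curvature, to show that a residual set of metrics has no local Killing fields. Using a few more of these invariants gives an open dense set.

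\begin{theorem}\label{generic}
On any four-manifold, the Lorentzian metrics that admit no autonomous dissipative self-existing body contain a set which is open and dense in the Whitney $C^\infty$ topology.
\end{theorem}

\begin{proof}
Let $F=(R,\Box R,\dots,\Box^7R):M\to\R^8$. The $8\times4$ matrix $dF$ at a point depends on the $17$-jet of $g$ there. We check that it is a submersive function of that jet.

Replace $g$ by $e^{2f}g$, where $f$ is a homogeneous polynomial of degree $2j+3$ in normal coordinates centred at the point. The rows $d\,\Box^iR$ with $i<j$ do not change there. Row $j$ changes by $-6\,d\,\Box_0^{\,j+1}f$, where $\Box_0$ is the flat wave operator. Linear combinations of the monomials $(x^a)^{2j+3}$ make this an arbitrary covector. These variations form a triangular system and span all matrices.

The matrices of rank at most $3$ form a closed set, which is a finite union of submanifolds of codimension at least $5$. By Thom's jet transversality theorem (Eliashberg and Mishachev 2002), the metrics whose jets avoid this set at every point of the four-manifold are dense. They form an open set because the excluded set is closed. For these metrics $F$ is an immersion. A local Killing field annihilates $F$, so it vanishes, and Theorem \ref{crit} applies.
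\end{proof}

\section{Causal loops: Arbitrary matter}

\subsection{Is the energy budget enough?}

Ideal fluids, elementary particles and classical fields lie outside the preceding results. To include them, we define a {\it free self-existing object} as a non-zero symmetric tensor $T^{ab}$ of compact support which is conserved and satisfies the dominant energy condition. We allow its components to be measures, so as to include particles and shells (compare Geroch and Weatherall 2018). Conservation means that
\begin{equation}\label{cons}
\int T^{ab}\,\nabla_aX_b=0\qquad\hbox{for every smooth vector field }X ,
\end{equation}
where the volume element is absorbed in $T^{ab}$. The energy condition means that $T^{ab}v_av'_b\geq0$ for all future-directed causal fields $v,v'$.

Consider a single wormhole that is locally static in the sense of Frolov and Novikov (1990). The cover is $\tM=\R\times\widetilde\Sigma$, with a metric of the form (\ref{static}). The deck group is infinite cyclic, with generator
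\begin{equation}
\gamma(t,x)=(\lambda t+\tau,\gamma_0x),\qquad N(\gamma_0x)=N(x)/\lambda,\qquad\lambda>0 .
\end{equation}
Here $\gamma_0$ is an $h$-isometry generating the deck group of the universal cover $\widetilde\Sigma\to\Sigma$. The number $\lambda$ is the redshift accumulated in one circuit. It differs from $1$ when, for instance, a mass surrounds one mouth. It is known that the field then does work on a particle carried round the loop, and that CTCs form (see also Frolov et al.\ 2023). The next result excludes every kind of positive-energy object in that case.

\begin{theorem}\label{redshift}
If $\lambda\neq1$, the space-time contains CTCs but no free self-existing object.

If $\lambda=1$, assume that $h/N^2$ is complete and that, outside a compact set, $\Sigma$ has simply connected components. Then a free self-existing object exists whenever there is a CTC.
\end{theorem}

\begin{proof}
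Let $\lambda\neq1$, and shift $t$ so that $\tau=0$. If $(\lambda-1)t$ exceeds the $h/N^2$-length of a path from $x$ to $\gamma_0x$, a time-like curve joins $(t,x)$ to $\gamma(t,x)$. So there are CTCs.

The field $X=t\,\partial_t$ is invariant under $\gamma$ and descends to $M$, as does the unit field $e=N^{-1}\partial_t$. Since $\partial_t$ is Killing and $\nabla_at=-e_a/N$,
\begin{equation}
\nabla_{(a}X_{b)}=-e_ae_b .
\end{equation}
Equation (\ref{cons}) becomes $\int T^{ab}e_ae_b=0$. The energy density measured by static observers is non-negative, so it vanishes. The dominant energy condition then gives $T^{ab}=0$.

For $\lambda=1$ we use the maximization argument of Tipler (1979) and Galloway (1984). Completeness of $h/N^2$ makes $\tM$ globally hyperbolic. Its Lorentzian distance $d$ is therefore finite, continuous, and realized by geodesics. A CTC provides an integer $k\neq0$ for which $\delta(q)=d(q,\gamma^kq)$ is positive somewhere.

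The function $\delta$ is invariant under $\gamma$ and under time translations, so it is a function on $\Sigma$. At a point where it is positive there is a non-contractible loop of $h/N^2$-length at most $|k\tau|$, and this loop must meet the given compact set. Hence $\delta$ has compact support and attains a positive maximum, say at $q$.

The maximizing geodesic from $q$ to $\gamma^kq$ projects to a loop in $M$. If the loop had a corner, rounding it would give a larger value of $\delta$ at another of its points. It is thus a closed time-like geodesic, and a point mass moving on it satisfies (\ref{cons}).
\end{proof}

\subsection{Bounded time machines}

The time machine with $\lambda\neq1$ operates for an unlimited time. One might expect self-existing objects to be easier to exclude from a machine that is switched on and then off. The opposite is true. Let $C$ be the open set of points that lie on CTCs.

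\begin{theorem}\label{bounded}
If $C$ is non-empty and has compact closure, there is a free self-existing object supported in $\overline C$. It can be taken to be the sum of null dust and non-negative vacuum energy.
\end{theorem}

The proof sets conserved tensors against vector fields, much as Sullivan (1976) set cycles against differential forms. It then shows by a volume argument that the obstructing vector field cannot exist.

\begin{proof}
Fix an auxiliary Riemannian metric, and let $L$ be the compact set of future-directed null vectors of unit length based in $\overline C$.

We first show that no smooth vector field $X$ satisfies both
\begin{equation}\label{obstr}
k^ak^b\nabla_aX_b<0\quad\hbox{for all }k\in L,\qquad\qquad\nabla_aX^a>0\quad\hbox{on }\overline C .
\end{equation}
Suppose that one does. We may cut it off outside a neighbourhood of $\overline C$, so that it has a global flow $\phi_s$. Uniformly for unit causal vectors $v$ based in $\overline C$,
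\[
(\phi_s^*g)(v,v)=g(v,v)+2s\,v^av^b\nabla_aX_b+O(s^2).
\]
For $v$ in a neighbourhood of the null directions, the first term is non-positive and the coefficient of $s$ is bounded above by a negative constant. For the remaining $v$, the first term is itself bounded above by a negative constant. So for all small $s>0$ the map $\phi_s$ sends these vectors to time-like vectors, with the same time orientation by continuity.

Every CTC lies in $C$, and is therefore sent to a CTC. It follows that $\phi_s(C)\subset C$. But $C$ has finite positive volume, and
\[
{\rm vol}\,\phi_s(C)={\rm vol}\,C+s\int_C\nabla_aX^a\,dV+O(s^2)>{\rm vol}\,C
\]
for small $s>0$. This is a contradiction.

Now let $Q$ be the disjoint union of $L$ and $\overline C$. To each $X$ associate the continuous function on $Q$ that equals $k^ak^b\nabla_aX_b$ on $L$ and $-\nabla_aX^a$ on $\overline C$. These functions form a linear space. We have just shown that it does not meet the open convex cone of strictly negative functions. By the Hahn--Banach and Riesz theorems, it is annihilated by a non-zero, finite, non-negative measure on $Q$.

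Let $m_1$ and $m_2$ be the parts of this measure on $L$ and on $\overline C$. Define $T^{ab}$ by its action on test tensors $\psi_{ab}$:
\begin{equation}
\int T^{ab}\psi_{ab}=\int_Lk^ak^b\psi_{ab}\,dm_1-\int_{\overline C}g^{ab}\psi_{ab}\,dm_2 .
\end{equation}
Equation (\ref{cons}) holds by construction. Both $k^ak^b$ and $-g^{ab}$ satisfy the dominant energy condition. Both have strictly positive energy density for every time-like observer, so $T^{ab}\neq0$.
\end{proof}

The two components of this object may exchange energy and momentum, and we do not claim that it solves any particular field equation. The theorem shows that conservation and positivity of energy can never, by themselves, clear a bounded time machine of self-existing objects.

\section{Conclusions}

The Second Law does not directly forbid a self-existing body. It forces an autonomous one into equilibrium, and equilibrium on a compact world tube requires a time-like symmetry with closed orbits. Whether the body can exist is then a question about the geometry. We have shown that the symmetry cannot cross a spherical or analytic static throat, cannot wind through the wormholes of an analytic complete space-time, and is absent from generic metrics. In all these cases a self-existing book that travels through the wormhole must export entropy. This establishes the thesis of Romero and Torres for arbitrary motions of viscous, conducting matter and well beyond spherical symmetry. It also shows, by example, that some restriction on the metric is needed.

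The results have limits. Theorems \ref{throat} and \ref{main} are naturally read as statements about test bodies, since the gravitational field of a body with a sharp surface is not in general analytic. Theorem \ref{generic} concerns all metrics, and not the solutions of a given field equation. We do not know whether non-singularity suffices in Theorem \ref{main} when there are several wormholes. Loops of information whose material carrier ages normally are not affected by our arguments.

For matter that does not dissipate, the outcome depends on the time machine. A redshift around a locally static wormhole excludes all free self-existing objects, whereas every time machine of bounded extent admits one. In the latter case, any argument against them must rest on more than conservation laws and energy conditions.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
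\item Beig R., Chru\'sciel P.T., Schoen R., 2005, Ann.\ Henri Poincar\'e 6, 155 (gr-qc/0403042).
\item Eckart C., 1940, Phys.\ Rev.\ 58, 919.
\item Eliashberg Y., Mishachev N., 2002, {\it Introduction to the h-Principle}, AMS.
\item Friedman J., et al., 1990, Phys.\ Rev.\ D 42, 1915.
\item Frolov V.P., Krtou\v s P., Zelnikov A., 2023, arXiv:2305.03887.
\item Frolov V.P., Novikov I.D., 1990, Phys.\ Rev.\ D 42, 1057.
\item Galloway G.J., 1984, Trans.\ Amer.\ Math.\ Soc.\ 285, 379.
\item Gavassino L., 2025, Class.\ Quantum Grav.\ 42, 015002 (arXiv:2405.18640).
\item Geroch R., Weatherall J.O., 2018, Commun.\ Math.\ Phys.\ 364, 607.
\item G\"odel K., 1949, Rev.\ Mod.\ Phys.\ 21, 447.
\item Gottlieb D.H., 1965, Amer.\ J.\ Math.\ 87, 840.
\item Hochberg D., Visser M., 1997, Phys.\ Rev.\ D 56, 4745.
\item Israel W., 1976, Ann.\ Phys.\ 100, 310.
\item Kobayashi S., Nomizu K., 1963, {\it Foundations of Differential Geometry}, Vol.\ I, Interscience.
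\item Landau L.D., Lifshitz E.M., 1987, {\it Fluid Mechanics}, 2nd ed., Pergamon.
\item Landry M.J., Li M., 2026, arXiv:2612.35835.
\item Lossev A., Novikov I.D., 1992, Class.\ Quantum Grav.\ 9, 2309.
\item Morris M.S., Thorne K.S., Yurtsever U., 1988, Phys.\ Rev.\ Lett.\ 61, 1446.
\item Nikoli\'c H., 2006, Found.\ Phys.\ Lett.\ 19, 259.
\item Nomizu K., 1960, Ann.\ Math.\ 72, 105.
\item O'Neill B., 1983, {\it Semi-Riemannian Geometry}, Academic Press.
\item Romero G.E., Torres D.F., 2001, gr-qc/0106048.
\item Rovelli C., 2019, arXiv:1912.04702.
\item S\'anchez M., 2006, Differential Geom.\ Appl.\ 24, 21 (math/0502322).
\item Sullivan D., 1976, Invent.\ Math.\ 36, 225.
\item Tipler F.J., 1979, Proc.\ Amer.\ Math.\ Soc.\ 76, 145.
\end{list}

\end{document}
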